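# A short proof of the Volkweis Leite–Prestel $p$-adic representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volkweis Leite and Prestel represented a ring with a $p$-archimedean $p$-divisibility, isometrically and with dense image, in a ring $C(X,\mathbb Q_p)$. They assumed that $p\mid a^2$ implies $p\mid a$. We give a short, self-contained proof, which also shows that this assumption is unnecessary. Each point of $X$ that is needed is constructed directly from one maximal ideal and Fermat's congruence $b^p\equiv b\pmod p$.

## 1. The theorem

Fix a prime $p$, and let $v$ and $|x|=p^{-v(x)}$ be the valuation and absolute value of $\mathbb Q_p$. Throughout, $A$ is a commutative ring containing $\mathbb Q$. Subrings contain $1$ and homomorphisms preserve $1$.

We use the definitions of [LP], writing $\preceq$ for "divides". A relation $\preceq$ on $A$ is a *$p$-divisibility* if, for all $a,b,c\in A$:

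1. $a\preceq a$;
2. $a\preceq b$ and $b\preceq c$ imply $a\preceq c$;
3. $a\preceq b$ and $a\preceq c$ imply $a\preceq b-c$;
4. $a\preceq b$ implies $ac\preceq bc$;
5. $0\not\preceq 1$;
6. $0\not\preceq a$ implies $pa\not\preceq a$;
7. $p\big[(a^pb-b^pa)^2-b^{2p+2}\big]\preceq(a^pb-b^pa)\,b^{p+1}$.

It is *$p$-archimedean* if in addition

8. for every $a\in A$ there is $n\in\mathbb Z$ with $p^n\preceq a$.

Fix a relation $\preceq$ satisfying (1)–(8), and put
$$\operatorname{ord}a=\sup\{n\in\mathbb Z: p^n\preceq a\},\qquad \|a\|=p^{-\operatorname{ord}a}.$$

Let $\Sigma$ be the set of $p$-divisibilities $\preceq'$ that contain $\preceq$ and are

- *total*: $a\preceq'b$ or $b\preceq'a$, for all $a,b$;
- *cancellative*: $0\not\preceq'c$ and $ac\preceq'bc$ imply $a\preceq'b$.

The *maximal spectrum* $X=\operatorname{Spec}^{\max}D_p(A,\preceq)$ is the set of maximal elements of $\Sigma$ under inclusion. It carries the spectral topology, generated by the sets $U(a,b)=\{{\preceq'}\in X: a\not\preceq'b\}$.

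A ring homomorphism $\chi:A\to\mathbb Q_p$ defines a relation
$$a\preceq_\chi b\iff v(\chi(a))\le v(\chi(b)).$$
Call $\chi$ a *character* if $\preceq_\chi$ contains $\preceq$. Let $Y$ be the set of characters, with the topology of pointwise convergence. Evaluation gives a ring homomorphism
$$\phi:A\to C(Y,\mathbb Q_p),\qquad \phi(a)(\chi)=\chi(a).$$
By definition, $a\preceq b$ implies $v(\phi(a))\le v(\phi(b))$ at every point.

**Theorem.** *Let $\preceq$ be any $p$-archimedean $p$-divisibility on $A$.*

**(a)** *$Y$ is nonempty, and $\|a\|=\max_{\chi\in Y}|\chi(a)|$ for all $a\in A$.*

**(b)** *$Y$ is compact, Hausdorff and zero-dimensional, and $\chi\mapsto{\preceq_\chi}$ is a homeomorphism from $Y$ onto $X$.*

**(c)** *$\phi(A)$ is dense in $C(Y,\mathbb Q_p)$ for the maximum norm.*

*Consequently $\ker\phi=\{a: p^n\preceq a\text{ for all }n\in\mathbb N\}$. The map $\phi$ is injective if $\|\cdot\|$ is a norm, and surjective if $A$ is complete for $\|\cdot\|$.*

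In [LP], an element of $A$ is evaluated at a point ${\preceq'}\in X$ by a homomorphism $\chi$ with ${\preceq'}={\preceq_\chi}$. Thus (b) identifies our $\phi$ with their map $A\to C(X,\mathbb Q_p)$.

## 2. Previous work and what is new

Volkweis Leite and Prestel proved the theorem under the additional hypothesis
$$p\preceq a^2\ \Longrightarrow\ p\preceq a\qquad(a\in A),\tag{H}$$
which they use for the norm equality. This is their Representation Theorem [LP, Theorem 4.5, with Theorem 4.1], the main result of the thesis [L]. It is the only proof of that theorem I know of.

Their proof enlarges $\preceq$ by means of an iterated convex-hull operator. It applies Zorn's lemma to three different classes of relations. It passes to a field of fractions, where it uses Chevalley's extension theorem and the description of $p$-valuations by the Kochen operator. It then reduces valuations of higher rank to rank one. Density comes from Kaplansky's Stone–Weierstrass theorem [K].

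A related result is also known. A $p$-torsion-free, $p$-adically complete ring satisfying $b^p\equiv b\pmod p$ is isomorphic to $C(S,\mathbb Z_p)$ for a profinite set $S$. See [Y, §3], which builds on [A] and uses Witt vectors and Stone duality. That result does not treat divisibility relations or the space $X$. We do not use it; Remark 1 recovers it from our argument.

**What is new.**

- The extension theory of divisibilities and valuations is replaced by one elementary lemma, Lemma 2. It gives both the norm equality and the description of $X$.
- Beyond the basic properties of $\mathbb Q_p$, the proof uses only the existence of maximal ideals and Tychonoff's theorem. It needs no valuation theory of general fields, Witt vectors, duality theorem or Banach algebra theory. Density is proved directly.
- Hypothesis (H) is removed. In fact it follows from (1)–(8).

The individual devices are classical. Choosing a maximal ideal above an ideal of denominators is the usual way to show that a domain is the intersection of its localizations. That Fermat's congruence makes $p$ a local generator of each maximal ideal above $p$ is familiar from integer-valued polynomials and binomial rings [CC, E]. The Fermat quotient used in (c) is, up to sign, the basic operator in the theory of $\delta$-rings.

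## 3. Two lemmas

Put $B=\{a\in A:1\preceq a\}$. Multiplying by $p^{\pm n}$ in (4) shows that
$$p^n\preceq a\iff a\in p^nB\qquad(n\in\mathbb Z).$$

**Lemma 1.** *$B$ is a subring of $A$ with $A=B[1/p]$ and $1/p\notin B$. Moreover,*
$$b^p-b\in pB\qquad\text{for all }b\in B.\tag{F}$$

*Proof.* By (1) and (3), $B$ is an additive group containing $1$. If $a,b\in B$, then $1\preceq a\preceq ab$ by (4), so $ab\in B$. Axiom (8) says that $A=B[1/p]$. Axioms (5) and (6) give $p\not\preceq1$, that is, $1/p\notin B$.

For $b\in B$ put $d=b^p-b$. Since $d^2-1\in B$, axiom (7) for the pair $(b,1)$ gives $p\preceq p(d^2-1)\preceq d$. ∎

**Lemma 2.** *For every $t\in A\setminus B$ there is a character $\chi$ with $\chi(t)\notin\mathbb Z_p$.*

*Proof.* The set $\{s\in B:st\in B\}$ is a proper ideal of $B$ and contains a power of $p$. Choose a maximal ideal $\mathfrak m$ of $B$ containing it. Then $p\in\mathfrak m$. By (F), every element of the field $B/\mathfrak m$ satisfies $x^p=x$, so $B/\mathfrak m=\mathbb F_p$. Put
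$$O=\{a\in A: sa\in B\text{ for some }s\in1+\mathfrak m\}.$$
Since $1+\mathfrak m$ is closed under multiplication, $O$ is a subring of $A$ containing $B$. By the choice of $\mathfrak m$ we have $t\notin O$. Hence $1/p\notin O$, because $A=B[1/p]$.

We claim that $O=\mathbb Z+pO$. Let $a\in O$, say $sa\in B$ with $s\in1+\mathfrak m$. Choose an integer $k\equiv sa\pmod{\mathfrak m}$. Then $c=s(a-k)$ lies in $\mathfrak m$, and (F) gives
$$(1-c^{p-1})\,s\cdot\frac{a-k}{p}=\frac{c-c^p}{p}\in B.$$
As $(1-c^{p-1})s\in1+\mathfrak m$, we get $(a-k)/p\in O$, which proves the claim.

Iterating the claim shows that $\mathbb Z\to O/p^nO$ is surjective for every $n\ge1$. Its kernel contains $p^n$, but not $p^{n-1}$ because $1/p\notin O$. So $O/p^nO=\mathbb Z/p^n\mathbb Z$ canonically. We obtain a homomorphism
$$\chi:O\longrightarrow\varprojlim O/p^nO=\mathbb Z_p$$
under which the preimage of $p^n\mathbb Z_p$ is $p^nO$. Inverting $p$ extends it to a homomorphism $\chi:A\to\mathbb Q_p$. For $x\in O$ we have $\chi(x/p^n)\in\mathbb Z_p$ exactly when $x\in p^nO$. Thus
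$$\chi^{-1}(\mathbb Z_p)=O,$$
and in particular $\chi(t)\notin\mathbb Z_p$.

Finally, let $a\preceq b$. If $sa\in B$, then $1\preceq sa\preceq sb$, so $sb\in B$. Hence $a\in O$ implies $b\in O$. Applied to $p^{-n}a\preceq p^{-n}b$, this shows that $v(\chi(a))\ge n$ implies $v(\chi(b))\ge n$, for every $n\in\mathbb Z$. So $\chi$ is a character. ∎

## 4. Proof of the theorem

### (a) The norm

Lemma 2 with $t=1/p$ shows that $Y\neq\emptyset$. For $a\in A$ and $n\in\mathbb Z$ we have
$$p^n\preceq a\iff v(\chi(a))\ge n\ \text{ for all }\chi\in Y.\tag{LG}$$
The forward implication holds by the definition of a character. The reverse one is Lemma 2 with $t=a/p^n$. Therefore $\operatorname{ord}a=\min_{\chi\in Y}v(\chi(a))$, which is (a).

### (b) The space

The product $\prod_{a\in A}\{x\in\mathbb Q_p:|x|\le\|a\|\}$ is compact, Hausdorff and zero-dimensional. Its subspace $Y$ is defined by closed conditions: the homomorphism identities, and $|\chi(b)|\le|\chi(a)|$ whenever $a\preceq b$. So $Y$ has the same three properties.

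To compare $Y$ with $X$ we make three observations.

*Each $\preceq_\chi$ with $\chi\in Y$ lies in $\Sigma$.* Only (7) is not immediate. If $\chi(b)=0$, both sides of (7) map to $0$. Otherwise put $z=\chi(a)/\chi(b)$ and $d=z^p-z$. After division by $\chi(b)^{2p+2}$, the assertion is $v(p(d^2-1))\le v(d)$. If $z\in\mathbb Z_p$, then $v(d)\ge1$ and the left side is $1$. If not, then $v(d)\le-1$ and the left side is $1+2v(d)\le v(d)$.

*Each member of $\Sigma$ is contained in some $\preceq_\chi$ with $\chi\in Y$.* A member of $\Sigma$ inherits (8) from $\preceq$. By (a) it has a character of its own, and this is also a character of $\preceq$.

*If ${\preceq_\chi}\subseteq{\preceq_\psi}$, then $\chi=\psi$.* Given $a\in A$ and $n\in\mathbb Z$, choose $r\in\mathbb Q$ with $v(\chi(a)-r)\ge n$. Then $p^n\preceq_\chi a-r$, so $v(\psi(a)-r)\ge n$ as well. Hence $v(\chi(a)-\psi(a))\ge n$ for every $n$.

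Together these show that $\chi\mapsto{\preceq_\chi}$ is a bijection from $Y$ onto the set $X$ of maximal elements of $\Sigma$. Under it, $U(a,b)$ corresponds to the open set $\{\chi:|\chi(a)|<|\chi(b)|\}$. In particular, for $r\in\mathbb Q$ and $n\in\mathbb Z$, the set $U(a-r,p^n)$ corresponds to $\{\chi:|\chi(a)-r|<p^{-n}\}$. These sets generate the topology of $Y$, so the bijection is a homeomorphism.

### (c) Density

Characters map $B$ into $\mathbb Z_p$. We first show that distinct characters $\chi,\psi$ already differ modulo $p$ on $B$. They differ on $B$, since $A=B[1/p]$. Choose $b\in B$ with $n=v(\chi(b)-\psi(b))$ minimal. If $n\ge1$, then $\chi(b)^p\equiv\psi(b)^p\pmod{p^{n+1}}$. The element $(b^p-b)/p\in B$ would then give the smaller value $n-1$. So $n=0$.

Now let $C=C(Y,\mathbb Z_p)$ and $f\in C$. The set
$$\{(\chi,\psi)\in Y^2: f(\chi)\not\equiv f(\psi)\bmod p\}$$
is compact. By the previous paragraph it is covered by the open sets $\{(\chi,\psi):\chi(b)\not\equiv\psi(b)\bmod p\}$, for $b\in B$. Take a finite subcover, given by $b_1,\dots,b_r$. Then $f\bmod p$ is a function of $(\phi(b_1),\dots,\phi(b_r))\bmod p$.

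Every function $\mathbb F_p^r\to\mathbb F_p$ is a polynomial, so $f\in\phi(B)+pC$. Iteration gives $C=\phi(B)+p^nC$ for all $n$, so $\phi(B)$ is dense in $C$. Since $C(Y,\mathbb Q_p)=C[1/p]$ by compactness, (c) follows.

### The consequences

By (a), $\phi$ preserves the seminorm, so $\phi(a)=0$ exactly when $\|a\|=0$. This gives the statements on the kernel and on injectivity. If $A$ is complete, then $\phi(A)$ is complete, hence closed. By (c) it is all of $C(Y,\mathbb Q_p)$. ∎

## 5. The characterization of the rings $C(K,\mathbb Q_p)$

Part (a) shows that $\|\cdot\|$ is always a submultiplicative ultrametric seminorm with $\|a^n\|=\|a\|^n$. The case $n=1$ of (LG) is the Local–Global Principle of [LP]. It implies (H), because $v(x^2)\ge1$ implies $v(x)\ge1$ in $\mathbb Q_p$. So the three conditions proved equivalent in [LP, Main Lemma 4.4] always hold.

We also obtain their Characterization Theorem 4.6, in which the condition $\|a^2\|=\|a\|^2$ may now be omitted.

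**Corollary.** *A commutative ring $A\supseteq\mathbb Q$ is isomorphic to $C(K,\mathbb Q_p)$ for some compact space $K$ if and only if it has a $p$-archimedean $p$-divisibility whose seminorm is a complete norm. In that case $K$ can be chosen Hausdorff and zero-dimensional.*

*Proof.* The theorem gives sufficiency, with $K=Y$.

Conversely, let $A=C(K,\mathbb Q_p)$. Here $K\ne\emptyset$ because $A\neq0$. Define $f\preceq g$ to mean that $v(f(x))\le v(g(x))$ for all $x\in K$. Axioms (1)–(5) are clear. Axiom (6) follows by evaluating at a point where the function is nonzero. Axiom (7) was checked pointwise in the proof of (b). Axiom (8) holds because continuous functions on $K$ are bounded. The associated seminorm is the maximum norm, which is a complete norm. ∎

**Remark 1.** Axioms (5)–(7) for $\preceq$ were used only to obtain $1/p\notin B$ and (F). The theorem therefore holds for every relation satisfying (1)–(4), (8) and these two conditions.

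For example, let $B\neq0$ be a $p$-torsion-free, $p$-adically complete and separated ring satisfying (F). Put $A=B[1/p]$, and let $a\preceq b$ mean $b\in aB$. Then $\phi$ is an isometric isomorphism, and on unit balls it gives $B\cong C(Y,\mathbb Z_p)$. This is the related result mentioned in Section 2, obtained without Witt vectors.

**Remark 2.** The topology on $X$ must be taken to be the spectral one. Theorem 3.4(3) in the arXiv version of [LP] also asserts compactness for the constructible topology, in which the complements of the sets $U(a,b)$ are open too. That assertion fails in general. Take $A=C(\mathbb Z_p,\mathbb Q_p)$ with the pointwise divisibility, and let $T$ be the identity function. The sets $\{\chi:v(\chi(T))=n\}$, for $n=0,1,\dots,\infty$, partition $X$ into infinitely many nonempty constructibly open sets.
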